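\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb,fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\conv}{conv}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calT}{\mathcal{T}}

\title{Short Proofs in the Ehrhart Theory of Generalized Symmetric Edge Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davis, Higashitani, and Ohsugi found by computer that the generalized symmetric edge
polytope of the cographic matroid $M^*(K_{3,6})$ is not $\gamma$-nonnegative. They also
determined the $h^*$- and $\gamma$-polynomials for the graphs obtained by deleting two
suitable elements from $M^*(K_{3,n})$.

In this article, we give short proofs of these results by counting lattice points according
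to their norm. The two formulas reduce to a sum over $\ZZ^2$ with three cases and the
factorization of a difference of powers. The same method replaces the computer calculation
by a sum of six integers. It also shows that $\gamma$-nonnegativity fails for
$M^*(K_{3,n})$ whenever $n\geq 6$ is even, as those authors had suspected.
\end{abstract}

\maketitle

\section{Introduction}

Let $P\subseteq\RR^r$ be an $r$-dimensional \emph{lattice polytope}, that is, a polytope with
vertices in $\ZZ^r$. Its \emph{$h^*$-polynomial} is defined by
\[
  \sum_{m\geq0}|mP\cap\ZZ^r|\,t^m=\frac{h^*(P;t)}{(1-t)^{r+1}}.
\]
The polytopes considered here come from graphs and matroids. The \emph{symmetric edge
polytope} (\emph{SEP}) of a graph $G$, introduced in \cite{MHNOH}, is the convex hull
$\Sigma(G)$ of the vectors $\pm(e_u-e_v)$, where $uv$ runs over the edges. It is measured with
respect to the integer points of its linear span. More generally, if a totally unimodular
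matrix represents a matroid $\calM$, then the convex hull of its columns and their negatives
is the \emph{generalized SEP} $\Sigma(\calM)$. Up to unimodular equivalence, it depends only
on $\calM$ \cite{DJKK,Tothmeresz}.

Generalized SEPs are reflexive \cite{DJKK}, so their $h^*$-polynomials are palindromic of
degree $r=\dim P$ \cite{Hibi}. Hence there is a unique polynomial
$\gamma(P;t)=\sum_{i\leq r/2}\gamma_it^i$, the \emph{$\gamma$-polynomial}, with
\begin{equation}\label{eq: gamma def}
  h^*(P;t)=\sum_{i=0}^{\lfloor r/2\rfloor}\gamma_i\,t^i(1+t)^{r-2i}.
\end{equation}
If no $\gamma_i$ is negative, then $P$ is \emph{$\gamma$-nonnegative}. Ohsugi and Tsuchiya
\cite{OT} conjectured that this holds for the SEP of every graph.

Davis, Higashitani, and Ohsugi \cite{DHO} disproved the matroid version of the conjecture in
every dimension from $10$ on, starting from a machine computation for $M^*(K_{3,6})$. They
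then showed that deleting two suitable elements of $M^*(K_{3,n})$ leaves the cycle matroid of
a graph $\Gamma(n)$ whose SEP is $\gamma$-nonnegative. Their main results are formulas for
the $h^*$- and $\gamma$-polynomials of $\Sigma(\Gamma(n))$. The first is proved with a
Gr\"obner basis, the spanning tree formula of K\'alm\'an and T\'othm\'er\'esz \cite{KT}, and a
case analysis of oriented trees. The second is deduced from the first by several pages of
calculation with algebraic generating functions. More recently, Ferroni \cite{Ferroni}
applied the same spanning tree formula to a different family of graphs and disproved the
original conjecture, his smallest example having dimension $36$.

In this article, we prove both formulas (Theorems~\ref{thm: gamma} and~\ref{thm: hstar})
directly from the definition of $h^*$. The norm whose unit ball is $\Sigma(\Gamma(n))$ is the
minimum of a convex function of one variable. Since a path has one more vertex than it has
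edges, this minimum can be traded for an alternating sum, and the sum over all lattice points
then factors. The result appears at once in the form \eqref{eq: gamma def}. For
$M^*(K_{3,n})$ the convex function has two variables, and the same steps express the last
$\gamma$-coefficient through closed walks on the triangular lattice
(Theorem~\ref{thm: top}). This gives the counterexamples by hand. It also proves that every
even $n\geq6$ gives one, which was suggested but left open in \cite[Section~4]{DHO}.

Several ingredients have earlier sources. The link between Ehrhart series and growth series of
lattices is classical \cite{BHV,CS}. Our alternating sum is a numerical version of the
cellular resolutions that Bayer, Popescu, and Sturmfels \cite{BPS} build on periodic
hyperplane arrangements. The polynomial $c_m$ of Lemma~\ref{lem: cycle} is the
$h^*$-polynomial of the SEP of a cycle, and both of our expressions for it are known
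\cite{CS,OT,WY}. We prove what we need from these sources, and no result of \cite{DHO} is
assumed.

The article is arranged as follows. Section~\ref{sec: background} sets up coordinates and two
counting lemmas. Section~\ref{sec: results} states the results and derives their
consequences. Sections~\ref{sec: proof gamma} and~\ref{sec: proof hstar} prove the two
formulas for $\Gamma(n)$, using only the one-variable case $d=1$ of the setup.
Section~\ref{sec: proof top} proves Theorem~\ref{thm: top}.

\section{Background}\label{sec: background}

Throughout, $n\geq1$ is fixed, and $\binom{a}{b}=0$ unless $0\leq b\leq a$. For matroid
terminology, see \cite{Oxley}.

\subsection{The polytopes}

The graph $\Gamma(n+1)$ consists of the path $u_1v_1u_2v_2\cdots u_nv_nu_{n+1}$, the edges
$u_iu_{i+1}$ for $1\leq i\leq n$, and one more edge $u_1u_{n+1}$. Let
\[
  H=\conv\{\pm(1,0),\pm(0,1),\pm(1,1)\},\qquad V_1=\RR\,(1,1),\qquad V_2=\RR^2 .
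\]
We write points of $\RR^{2n}$ as $x=(x_1,\dots,x_n)$ with blocks $x_i\in\RR^2$. For $d=1,2$,
let $P_d\subseteq\RR^{2n}$ be the convex hull of $n$ copies of the hexagon $H$, one in each
block, together with the points $(s,\dots,s)$ for $s\in H\cap V_d$.

\begin{prop}\label{prop: coordinates}
Up to unimodular equivalence, $\Sigma(\Gamma(n+1))=P_1$ and $\Sigma(M^*(K_{3,n+1}))=P_2$.
\end{prop}

\begin{proof}
For $\Gamma(n+1)$, take the $2n$ edges of the path, directed along it, as a lattice basis.
Then $u_iv_i$, $v_iu_{i+1}$, $u_iu_{i+1}$ give $(1,0)$, $(0,1)$, $(1,1)$ in block $i$, and
$u_1u_{n+1}$ gives the all-ones vector.

Let $K_{3,n+1}$ have parts $\{p_1,p_2,p_3\}$ and $\{q_0,\dots,q_n\}$, with every edge directed
toward the second part. The edges meeting $p_3$ or $q_0$ form a spanning tree, whose
fundamental cycles are $p_jq_ip_3q_0$ for $1\leq i\leq n$ and $j=1,2$. As for any graph, the
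matrix whose rows are the signed fundamental cycles is totally unimodular and represents the
dual of the cycle matroid. The columns of $p_1q_i$, $p_2q_i$, $p_3q_i$ are, up to sign,
$(1,0)$, $(0,1)$, $(1,1)$. These entries are placed in block $i$ if $i\geq1$, and are repeated
in every block if $i=0$.
\end{proof}

In particular, one passes from $P_2$ to $P_1$ by deleting $p_1q_0$ and $p_2q_0$.

\subsection{Counting lattice points by norm}

Let $\|\cdot\|$ be the norm whose unit ball is a centrally symmetric lattice polytope
$P=-P\subseteq\RR^r$ of dimension $r$. If this norm is integer-valued on $\ZZ^r$, then the
definition of $h^*$ becomes
\begin{equation}\label{eq: growth}
  h^*(P;t)=(1-t)^r\sum_{x\in\ZZ^r}t^{\|x\|}.
\end{equation}
The norm with unit ball $H$ is
\[
  \rho(a,b)=\max\{0,a,b\}-\min\{0,a,b\}.
\]
Writing $x=(x_1+s,\dots,x_n+s)-(s,\dots,s)$, we see from the definition of $P_d$ that its
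norm is
\[
  \|x\|=\min_{s\in V_d}\varphi_x(s),\qquad\text{where}\quad
  \varphi_x(s)=\rho(s)+\sum_{i=1}^n\rho(x_i+s).
\]

The lines on which $a$, $b$, or $a-b$ is an integer cut the plane into triangles. Let
$\calT_d$ be the set of vertices, edges, and triangles of this triangulation that lie in
$V_d$; we call them \emph{cells}. Thus $\calT_1$ is a line divided into segments. For
$x\in\ZZ^{2n}$, the function $\varphi_x$ is convex, has bounded sublevel sets, is affine on
each cell, and takes integer values at the vertices. Its minimum is therefore attained at a
vertex, and \eqref{eq: growth} applies to $P_d$.

To record maxima of exponents, we set $t=y_1\cdots y_k$ in $\ZZ[[y_1,\dots,y_k]]$ and define
two maps from this ring to $\ZZ[[t]]$, term by term:
\[
  \Phi(y_1^{a_1}\cdots y_k^{a_k})=t^{\max_j a_j},\qquad
  D(y_1^{a_1}\cdots y_k^{a_k})=
  \begin{cases}t^{a_1}&\text{if }a_1=\dots=a_k,\\0&\text{otherwise.}\end{cases}
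\]
Both maps are $\ZZ[[t]]$-linear. The number $k$ of variables will be clear from context. For
a cell $\sigma$ with vertices $s_1,\dots,s_k$, put
\[
  W_{\sigma,d}=\sum_{x\in V_d\cap\ZZ^2}y_1^{\rho(x+s_1)}\cdots y_k^{\rho(x+s_k)}.
\]
The series of a face of $\sigma$ is obtained by setting the variables of the omitted vertices
equal to $1$.

\begin{lem}\label{lem: euler}
Let $\sigma$ run over one cell from each translation class of $\calT_d$. Then
\[
  h^*(P_d;t)=(1-t)^{2n}\sum_\sigma(-1)^{\dim\sigma}\,
  \Phi\bigl(W_{\sigma,d}\,W_{\sigma,2}^{\,n}\bigr).
\]
\end{lem}

\begin{proof}
We first claim that, for each $x\in\ZZ^{2n}$,
\begin{equation}\label{eq: euler}
  t^{\|x\|}=\sum_{\sigma\in\calT_d}(-1)^{\dim\sigma}\,t^{\max_\sigma\varphi_x}.
\end{equation}
Divide by $1-t$ and compare coefficients of $t^m$. On the right we get the Euler
characteristic of the finite complex $K$ of cells contained in the convex set
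$C=\{s\in V_d\mid\varphi_x(s)\leq m\}$. If $m<\|x\|$, then $K$ is empty. If $m\geq\|x\|$, we
must show that its Euler characteristic is $1$. For $d=1$ this is clear, since $K$ is a path.
For $d=2$, write $s\in C$ in barycentric coordinates. As $\varphi_x$ is affine on cells, some
vertex with positive coordinate lies in $C$. Discarding the vertices outside $C$ and rescaling
defines a continuous retraction of $C$ onto $K$, so $K$ is contractible. This proves the claim.

Now sum \eqref{eq: euler} over $x$; each power of $t$ arises only finitely often. Every cell
is uniquely of the form $x_0+\sigma$, with $x_0\in V_d\cap\ZZ^2$ and $\sigma$ a chosen
representative. After replacing $x_i$ by $x_i-x_0$ for $i\geq1$, the exponent of $t$ becomes
$\max_j\sum_{i=0}^n\rho(x_i+s_j)$. This is the largest exponent in the term of
$W_{\sigma,d}W_{\sigma,2}^n$ indexed by $(x_0,\dots,x_n)$, so \eqref{eq: growth} gives the
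result.
\end{proof}

\begin{lem}\label{lem: diagonal}
For every $G\in\ZZ[[y_1,\dots,y_k]]$,
\[
  \Phi\bigl((1-y_1)\cdots(1-y_k)\,G\bigr)=(1-t)D(G).
\]
\end{lem}

\begin{proof}
We may assume that $G$ is a monomial. If its exponent of some $y_j$ is not maximal, then
multiplying a term of $G\prod_{i\neq j}(1-y_i)$ by $y_j$ leaves the largest exponent
unchanged, and both sides vanish. Otherwise $G$ is a power of $t$, and we may take $G=1$. The
nonconstant terms of $\prod_j(1-y_j)$ are squarefree and their coefficients sum to $-1$, so
both sides equal $1-t$.
\end{proof}

\section{The counterexamples and the two formulas}\label{sec: results}

Let $\tau_j$ be the number of walks of length $j$ from the origin to itself with steps
$\pm(1,0)$, $\pm(0,1)$, $\pm(1,1)$. The following formula is proved in
Section~\ref{sec: proof top}.

\begin{thm}\label{thm: top}
The coefficient of $t^n$ in $\gamma(\Sigma(M^*(K_{3,n+1}));t)$ is
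\[
  g_n=\sum_{j=0}^n(-1)^j\,2^{n-j}\,\tau_j .
\]
\end{thm}

It yields \cite[Theorem~4.2]{DHO} in a stronger form.

\begin{cor}\label{cor: negative}
If $N\geq6$ is even, then $\Sigma(M^*(K_{3,N}))$ is not $\gamma$-nonnegative. Generalized SEPs
that are not $\gamma$-nonnegative exist in all dimensions $r\geq10$.
\end{cor}

\begin{proof}
The steps of a closed walk split into opposite pairs and copies of one of the two triples
$\pm\{(1,0),(0,1),(-1,-1)\}$. Hence
\[
  \tau_0=1,\quad\tau_1=0,\quad\tau_2=6,\quad\tau_3=2\cdot3!=12,\quad
  \tau_4=3\tbinom42+3\cdot4!=90,\quad\tau_5=2\cdot3\cdot\tfrac{5!}{2}=360,
\]
and
\[
  g_5=32-0+48-48+180-360=-148 .
\]
The last step of a walk can be replaced in two ways by two steps with the same sum, so
$\tau_{j+1}\geq2\tau_j$ for $j\geq1$. For odd $n$ we obtain
$g_{n+2}=4g_n+2\tau_{n+1}-\tau_{n+2}\leq4g_n$. Thus $g_n<0$ for all odd $n\geq5$.

The polytope for $N=6$ has dimension $10$. Adding a coloop raises the dimension by one, and
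the new norm of $(x,k)$ is $\|x\|+|k|$. By \eqref{eq: growth}, this multiplies $h^*$ by $1+t$,
so the $\gamma$-polynomial is unchanged.
\end{proof}

We now state the two main results of \cite{DHO}. We take them in the opposite order, since the
$\gamma$-polynomial is what our calculation produces first.

\begin{thm}[{\cite[Theorem~4.4]{DHO}}]\label{thm: gamma}
The polytope $\Sigma(\Gamma(n+1))$ is $\gamma$-nonnegative, with
\begin{align*}
  \gamma(\Sigma(\Gamma(n+1));t)
  &=\sum_{m=0}^n\binom nm(2t)^{n-m}\sum_{a=0}^{\lfloor m/2\rfloor}\binom{2a}{a}t^a\\
  &=\sum_{\ell=0}^{\lfloor n/2\rfloor}(2t)^{n-2\ell-1}
    \left(2t\binom n{2\ell}+\binom n{2\ell+1}\right)\sum_{a=0}^{\ell}\binom{2a}{a}t^a .
\end{align*}
\end{thm}

\begin{thm}[{\cite[Theorem~4.3]{DHO}}]\label{thm: hstar}
For $p,q\geq0$ with $p+q\leq2\ell$, put
\[
  f_{p,q,\ell}(t)=t^{2\ell-p-q}\sum_{i=0}^p\sum_{j=0}^q
  \binom pi\binom qj\binom{2\ell-p-q}{\ell-q-i+j}t^{2(i+j)} .
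\]
Then $h^*(\Sigma(\Gamma(n+1));t)$ equals
\[
  \sum_{\ell=0}^{\lfloor n/2\rfloor}(2t)^{n-2\ell-1}
  \left(2t\binom n{2\ell}+(1+t)^2\binom n{2\ell+1}\right)
  \sum_{\substack{p,q\geq0\\p+q\leq2\ell}}\binom{2\ell+1}{p+q+1}f_{p,q,\ell}(t).
\]
\end{thm}

For instance, $n=2$ gives the $\gamma$-polynomial $1+6t+4t^2$ and the $h^*$-polynomial
$1+10t+22t^2+10t^3+t^4$. The volume formula follows by evaluation.

\begin{cor}[{\cite[Corollary~4.6]{DHO}}]
The polytope $\Sigma(\Gamma(n+1))$ has normalized volume
\[
  2^n\sum_{m=0}^n(m+1)\binom nm\binom m{\lfloor m/2\rfloor}.
\]
\end{cor}

\begin{proof}
The volume is $h^*(P_1;1)=4^n\gamma(P_1;1/4)$. Induction on $\ell$ gives
$\sum_{a=0}^\ell\binom{2a}a4^{-a}=(2\ell+1)\binom{2\ell}\ell4^{-\ell}$, and this equals
$2^{-m}(m+1)\binom m\ell$ for both $m=2\ell$ and $m=2\ell+1$. Substitute into
Theorem~\ref{thm: gamma}.
\end{proof}

\section{Proof of Theorem~\ref{thm: gamma}}\label{sec: proof gamma}

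Here we use two variables, so $t=y_1y_2$, and we write $w=y_1+y_2$. Two short evaluations are
needed.

\begin{lem}\label{lem: edge}
For the edge $\sigma$ with vertices $(0,0)$ and $(1,1)$,
\[
  W_{\sigma,1}=\frac{w}{1-t},\qquad W_{\sigma,2}=\frac{(1+t)w+2t}{(1-t)^2}.
\]
\end{lem}

\begin{proof}
Let $x=(a,b)\in\ZZ^2$. If $a,b\geq0$, then its term is $t^ky_2$ with $k=\max\{a,b\}$, and each
$k\geq0$ occurs $2k+1$ times. These points contribute $y_2(1+t)/(1-t)^2$ to $W_{\sigma,2}$.
The map $x\mapsto-x-(1,1)$ exchanges the two exponents, so the points with $a,b<0$ contribute
$y_1(1+t)/(1-t)^2$. If exactly one of $a,b$ is negative, then the term is $t^{|a|+|b|}$, and
these points contribute $2t/(1-t)^2$. On $V_1$ only the first two cases arise, and each $k$
occurs once in each.
\end{proof}

\begin{lem}\label{lem: cycle}
For $m\geq0$, define $c_m$ by $(1-t)c_m=(1+t)^{m+1}-\Phi(w^{m+1})$. Then
\[
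  c_m=\sum_{a=0}^{\lfloor m/2\rfloor}\binom{2a}at^a(1+t)^{m-2a}
     =\sum_{j=0}^{\lfloor m/2\rfloor}\binom{m+1}j\frac{t^j-t^{m+1-j}}{1-t}.
\]
\end{lem}

\begin{proof}
Since $1+t-w=(1-y_1)(1-y_2)$, we have
\[
  (1+t)^{m+1}-w^{m+1}=(1-y_1)(1-y_2)\sum_{j=0}^m(1+t)^{m-j}w^j .
\]
Lemma~\ref{lem: diagonal} gives $c_m=\sum_j(1+t)^{m-j}D(w^j)$. This is the first expression,
because $D(w^{2a})=\binom{2a}at^a$ and $D$ vanishes on odd powers of $w$. For the second, the
binomial theorem gives $(1-t)c_m=\sum_j\binom{m+1}j\bigl(t^j-t^{\max\{j,m+1-j\}}\bigr)$, and
the terms with $j>m/2$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: gamma}]
Up to translation, $\calT_1$ has one vertex and one edge. The series of the edge are given by
Lemma~\ref{lem: edge}. Those of the vertex arise by setting $y_2=1$, which turns $w$ into
$1+t$. So Lemma~\ref{lem: euler} says that $(1-t)h^*(P_1;t)=F(1+t)-\Phi(F(w))$, where
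\[
  F(w)=w\bigl((1+t)w+2t\bigr)^n=\sum_{m=0}^n\binom nm(2t)^{n-m}(1+t)^mw^{m+1}.
\]
By the definition of $c_m$,
\begin{equation}\label{eq: main}
  h^*(P_1;t)=\sum_{m=0}^n\binom nm(2t)^{n-m}(1+t)^mc_m .
\end{equation}
Insert the first expression for $c_m$. The term indexed by $(m,a)$ is
$\binom nm2^{n-m}\binom{2a}a\,t^i(1+t)^{2n-2i}$ with $i=n-m+a$. Comparison with
\eqref{eq: gamma def} gives the first formula of the theorem, and pairing $m=2\ell$ with
$m=2\ell+1$ gives the second.
\end{proof}

\section{Proof of Theorem~\ref{thm: hstar}}\label{sec: proof hstar}

The theorem is a rewriting of \eqref{eq: main}, once each $f_{p,q,\ell}$ is recognized as a
coefficient of a product.

\begin{proof}[Proof of Theorem~\ref{thm: hstar}]
By Lemma~\ref{lem: cycle}, $c_{2\ell+1}=(1+t)c_{2\ell}$. After pairing $m=2\ell$ with
$m=2\ell+1$ in \eqref{eq: main}, it remains to show that
\begin{equation}\label{eq: f sum}
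  \sum_{p+q\leq2\ell}\binom{2\ell+1}{p+q+1}f_{p,q,\ell}(t)=(1+t)^{2\ell}c_{2\ell}.
\end{equation}
Let $X=1+t^2z$, $Y=z+t^2$, and $U=t(1+z)$. Taking $t^{2i}z^i$ from $X^p$ and $t^{2j}z^{q-j}$
from $Y^q$ shows that $f_{p,q,\ell}(t)$ is the coefficient of $z^\ell$ in
$X^pY^qU^{2\ell-p-q}$. Since $\sum_{p+q=k}X^pY^q=(X^{k+1}-Y^{k+1})/(X-Y)$, the binomial
theorem gives, as in \cite[Lemma~6.3]{DHO},
\[
  \sum_{p+q\leq2\ell}\binom{2\ell+1}{p+q+1}X^pY^qU^{2\ell-p-q}
  =\frac{(X+U)^{2\ell+1}-(Y+U)^{2\ell+1}}{X-Y}.
\]
Now $X+U=(1+t)(1+tz)$, $Y+U=(1+t)(z+t)$, and $X-Y=(1-t^2)(1-z)$. So the right side is
\[
  \frac{(1+t)^{2\ell}}{1-z}\sum_{j=0}^{2\ell+1}\binom{2\ell+1}j
  \frac{t^j-t^{2\ell+1-j}}{1-t}\,z^j .
\]
Its coefficient of $z^\ell$ is $(1+t)^{2\ell}c_{2\ell}$, by the second expression in
Lemma~\ref{lem: cycle}. This proves \eqref{eq: f sum}.
\end{proof}

\section{Proof of Theorem~\ref{thm: top}}\label{sec: proof top}

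We repeat the steps of Section~\ref{sec: proof gamma} with three variables, so that
$t=y_1y_2y_3$. Put
\[
  Q=y_2y_3+y_1y_3+y_1y_2+t(y_1+y_2+y_3)=t\sum_{i=1}^3(y_i+y_i^{-1}).
\]

\begin{lem}\label{lem: triangle}
For the triangle $\sigma$ with vertices $(0,0)$, $(1,0)$, $(1,1)$, we have
$W_{\sigma,2}=Q/(1-t)^2$.
\end{lem}

\begin{proof}
The table divides the points $(a,b)\in\ZZ^2$ into six regions. For each region, it lists the
term $y_1^{\rho(a,b)}y_2^{\rho(a+1,b)}y_3^{\rho(a+1,b+1)}$ and the number of points having a
given value of $k\geq0$.
\[
\begin{array}{c|c|c|c}
  \text{region}&k&\text{term}&\text{number of points}\\\hline
  a\geq b\geq0&a&t^ky_2y_3&k+1\\
  b\geq0>a&b-a-1&t^ky_1y_3&k+1\\
  0>a\geq b&-b-1&t^ky_1y_2&k+1\\
  0>b>a&-a-1&t^ky_1&k\\
  a\geq0>b&a-b&t^ky_2&k\\
  b>a\geq0&b&t^ky_3&k
\end{array}
\]
Summing over $k$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: top}]
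Up to translation, $\calT_2$ has one vertex, three edges, and two triangles. The triangles are
$\sigma$ and its image under $(a,b)\mapsto(b,a)$, which preserves $\rho$, so they have the
same series. The edges are the sides of $\sigma$. As $Q$ is symmetric in its variables, all
three have the series $W_{\sigma,2}$ of Lemma~\ref{lem: edge}. Lemma~\ref{lem: euler} therefore
gives
\[
  (1-t)^2h^*(P_2;t)=(1+4t+t^2)^{n+1}
  -3\,\Phi\Bigl(\bigl((1+t)w+2t\bigr)^{n+1}\Bigr)+2\,\Phi(Q^{n+1}),
\]
where the middle term is computed in two variables.

We evaluate this at $t=-1$. Since $\Phi$ is $\ZZ[t]$-linear, we may reduce its polynomial
arguments modulo $1+t$. Both $1+4t+t^2$ and $(1+t)w+2t$ reduce to $-2$, so
\[
  4h^*(P_2;-1)=2\,\Phi\bigl(Q^{n+1}-(-2)^{n+1}\bigr)\Big|_{t=-1}.
\]
Moreover, $Q+2\equiv(1-y_1)(1-y_2)(1-y_3)$ modulo $1+t$. Factoring $Q+2$ out of the difference
of powers and applying Lemma~\ref{lem: diagonal}, we obtain
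\[
  h^*(P_2;-1)=\sum_{j=0}^n(-2)^{n-j}\,D(Q^j)\big|_{t=-1}.
\]

Identify $y_1,y_2,y_3$ with the steps $(1,0),(0,1),(-1,-1)$, and their inverses with the
opposite steps. A word of length $j$ in the letters $y_i^{\pm1}$ is a closed walk exactly when
its product is $t^k$ for some $k\in\ZZ$. In that case $j\equiv3k\pmod2$, so the word
contributes the even power $t^{j+k}$ to $D(Q^j)$. All other words contribute $0$, and hence
$D(Q^j)|_{t=-1}=\tau_j$. Finally, \eqref{eq: gamma def} with $r=2n$ gives
$\gamma_n=(-1)^nh^*(P_2;-1)=g_n$.
\end{proof}

\end{document}
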